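\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thmintro}{Theorem \ref{main-thm}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fF}{\overline{\mathbb{F}}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\RP}{\mathbf{G}}
\newcommand{\RV}{\mathbf{V}}
\newcommand{\CG}{\mathsf{G}}
\newcommand{\CT}{\mathsf{T}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
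\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Weights and stable vectors in Moy--Prasad filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split absolutely simple group over the maximal unramified extension of a $p$-adic field. Fintzen and Romano determined, for every $p$, the points of the building of $G$ at which the first Moy--Prasad quotient carries a stable functional. We give a short proof of their theorem.

The proof rests on the observation that the weights of a representation of a reductive group decide whether it has stable vectors, regardless of the ground field. It needs no integral models, no prior classification of stable gradings, and no case analysis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the maximal unramified extension of a $p$-adic field, and let $G$ be a split absolutely simple group over $K$. In \cite{ReederYu}, Reeder and Yu built supercuspidal representations from stable functionals on Moy--Prasad quotients, and they determined when such functionals exist, provided that $p$ is large. Fintzen and Romano (\cite{FR}) removed the hypothesis on $p$. It follows that the construction of Reeder and Yu can be carried out for every prime, after a finite unramified extension of the $p$-adic field. The purpose of this paper is to give a simpler proof of the theorem of Fintzen and Romano.

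To state it, let $\sA$ be an apartment in the Bruhat--Tits building of $G$ over $K$, and let $x_0\in\sA$ be hyperspecial. For $x\in\sA$, the reductive quotient $\RP_x$ of the parahoric subgroup at $x$ acts on the next quotient $\RV_x$ of the Moy--Prasad filtration, and hence on its $\fF$-linear dual $\check\RV_x$. A vector is \textit{stable} if it has closed orbit and finite stabilizer. We write $W$ for the Weyl group, $\Waff$ for the (unextended) affine Weyl group, and $2\check\rho$ for the sum of the coroots in a positive system. An element $w\in W$ is \textit{elliptic} if it does not have the eigenvalue $1$ in the reflection representation, and \textit{$\bZ$-regular} if $\langle w\rangle$ permutes the roots freely.

\begin{Thmintro}[Fintzen--Romano]
For any point $x\in\sA$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some vector in $\check\RV_x$ is stable for $\RP_x$.
\item[(b)] There is an elliptic $\bZ$-regular element of $W$, of order $m$ say, such that $x$ lies in the $\Waff$-orbit of $x_0+\frac1m\check\rho$.
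\end{enumerate}
\end{Thmintro}

The proof in \cite{FR} first reduces to barycenters of facets. It then constructs a model of $(\RP_x,\RV_x)$ over the integers of $K$, and proves lifting and descent lemmas to compare the two fibers. In characteristic zero it invokes the classification of stable gradings in \cite{RLYG}, which builds on Panyushev's work \cite{Panyushev}, and through it on Vinberg's invariant theory and Springer's theory of regular elements. This locates $x$ up to the extended affine Weyl group, and an inspection of tables of Kac coordinates finishes the proof. Fintzen (\cite{Fintzen}) later treated many non-split groups, comparing different primes by means of a global integral model.

We replace the passage between characteristics by a single statement, Proposition \ref{Prop-weights}: a representation has stable vectors exactly when certain explicit polynomials, written in terms of its weights, vanish. Thus two representations can be compared without placing them in a family. It suffices to note that $\check\RV_x$ has the same weights as an eigenspace of $\exp(2\pi i(x-x_0))$ in a complex simple Lie algebra. We then treat this eigenspace directly, for an arbitrary real point $x$, using Kostant's slice. Since we work in the simply connected complex group, we obtain conjugacy under $\Waff$ itself, and no tables are needed.

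Besides the standard structure theory of reductive groups and their Moy--Prasad quotients, and basic algebraic geometry, we use four classical theorems, each stated where it is applied. They are the Hilbert--Mumford criterion, Weyl's dimension formula, Steinberg's theorem on semisimple automorphisms, and Kostant's slice theorem. No result of \cite{FR}, \cite{ReederYu}, \cite{RLYG} or \cite{Panyushev} is assumed. Proposition \ref{Prop-weights} adapts an idea found in \cite{GKM} and \cite{CB}, and the lemmas of Section \ref{section-gradings} are essentially known statements, for which we give direct proofs. Remarks \ref{Rem-Chern} and \ref{Rem-sources} give the attributions.

\textbf{Structure of the paper.} Section \ref{section-weights} contains the criterion for stability in terms of weights. In Section \ref{section-MP} we apply it to replace $\check\RV_x$ by a complex representation. In Section \ref{section-gradings} we analyze that representation and deduce Theorem \ref{main-thm}.

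\textbf{Conventions and notation.} Reductive groups are connected, and representations are algebraic and finite-dimensional. Weights are always counted with multiplicity. The valuation on $K$ has value group $\bZ$.

\section{Stable vectors and weights}\label{section-weights}

Let $H$ be a reductive group over an algebraically closed field of any characteristic, acting on a representation $V$. For a one-parameter subgroup $\lam$ of $H$, let $V_{\lam\geq0}$ be the sum of the $\lam$-weight spaces of nonnegative weight. By the Hilbert--Mumford criterion (\cite[1.1]{Mumford}), a vector fails to be stable if and only if it lies in $V_{\lam\geq0}$ for some nontrivial $\lam$.

Fix a maximal torus of $H$, and let $E$ be its character group tensored with $\bQ$. By the \textit{weight datum} of $(H,V)$ we mean the vector space $E$ together with the roots of $H$ in $E$, their coroots in the dual space $\check E$, and the multiset of weights of $V$ in $E$.

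Choose positive roots, with half-sum $\delta$, and let $B$ be the Borel subgroup corresponding to the negative roots. Each character $\mu$ of the torus defines a line bundle $\cL(\mu)=H\times^B\mu$ on $H/B$. The bundle $\cL(2\delta)$ is ample, and in every characteristic the Euler characteristic of $\cL(\mu)$ is given by Weyl's dimension formula
\begin{equation}\label{eqn-Weyl}
\chi(H/B,\cL(\mu))=D(\mu):=\prod_{\al>0}\frac{\langle\mu+\delta,\check\al\rangle}{\langle\delta,\check\al\rangle}
\end{equation}
(\cite[II.4.4, II.5.10]{Jantzen}). Let $\Lambda$ be the set of nonzero $\lam\in\check E$ with $\langle\al,\lam\rangle\leq0$ for all $\al>0$. Given $\lam\in\Lambda$, list the weights of $V$ that are negative on $\lam$ as $\mu_1,\dots,\mu_c$, and define a polynomial in $n$ by
\[
P_\lam(n)=\sum_{J\subset\{1,\dots,c\}}(-1)^{|J|}\,D\Big(2n\delta-\sum_{j\in J}\mu_j\Big).
\]

\begin{Prop}\label{Prop-weights}
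There is a stable vector in $V$ if and only if $P_\lam=0$ for all $\lam\in\Lambda$. In particular, the existence of stable vectors depends only on the weight datum of $(H,V)$, and not on the ground field.
\end{Prop}

\textbf{Proof.}
For $\lam\in\Lambda$, the subspace $V_{\lam\geq0}$ (defined using a positive multiple of $\lam$) is preserved by $B$. So we may form the vector bundle $\cE=H\times^B(V/V_{\lam\geq0})$ of rank $c$ on $H/B$. A vector $v\in V$ gives the section $hB\mapsto[h,h^{-1}v]$ of $\cE$, whose zero scheme is
\[
Z_\lam(v)=\{hB\mid h^{-1}v\in V_{\lam\geq0}\}.
\]
Every nontrivial one-parameter subgroup is conjugate to one in $\Lambda$. Hence $v$ is stable if and only if $Z_\lam(v)$ is empty for all $\lam\in\Lambda$.

The $Z_\lam(v)$ are the fibers of the projection
\[
\{(hB,v)\in H/B\times V\mid h^{-1}v\in V_{\lam\geq0}\}\longrightarrow V.
\]
This map is proper, and its source is a vector bundle over $H/B$, of total dimension $\dim H/B+\dim V-c$. Only finitely many subspaces $V_{\lam\geq0}$ occur. Therefore the stable locus is open, and there is a dense open set $U\subset V$ such that, for all $v\in U$ and $\lam\in\Lambda$, the scheme $Z=Z_\lam(v)$ is empty or of pure codimension $c$ in $H/B$. In either case, since $H/B$ is smooth, the Koszul complex
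\[
0\to{\textstyle\bigwedge^c}\,\cE^\vee\to\cdots\to\cE^\vee\to\cO_{H/B}\to\cO_Z\to0
\]
is exact. As $B$ is solvable, $\bigwedge^k\cE^\vee$ has a filtration with quotients $\cL(-\sum_{j\in J}\mu_j)$, $|J|=k$. Twisting by $\cL(2n\delta)$ and applying (\ref{eqn-Weyl}), we find that $P_\lam$ is the Hilbert polynomial of $Z$ for the ample bundle $\cL(2\delta)$. So $Z$ is empty if and only if $P_\lam=0$.

Thus a vector of $U$ is stable if and only if all the $P_\lam$ vanish. The stable locus, being open, meets $U$ whenever it is nonempty.
\qed

\begin{Rem}\label{Rem-Chern}
The $Z_\lam(v)$ are schemes of Hessenberg type. Goresky, Kottwitz and MacPherson (\cite{GKM}) showed, for the vectors they call good, that the emptiness of a Hessenberg variety is decided by a top Chern class, and hence by weights. Crawley-Boevey (\cite{CB}) used Chern classes in a similar way to show that the dimension vectors of subrepresentations of a general quiver representation do not depend on the characteristic. The proof above combines this idea with the Hilbert--Mumford criterion, using Hilbert polynomials in place of Chern classes.
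\end{Rem}

\section{Weights of Moy--Prasad representations}\label{section-MP}

\subsection{The first filtration quotient}\label{subsection-quotient}

Let $T$ be the split maximal torus of $G$ belonging to $\sA$, with root datum $(X,\Phi,\check X,\check\Phi)$. We use $x_0$ as origin to identify $\sA$ with $\check X\otimes\bR$. The affine roots are then the functions $\al+n$ with $\al\in\Phi$ and $n\in\bZ$, and $\Waff=\bZ\check\Phi\rtimes W$.

For $x\in\sA$ and $r\geq0$, the Moy--Prasad subgroup $G(K)_{x,r}$ is generated by the congruence subgroup $T(K)_r$ of the torus and the affine root groups $U_\psi$ with $\psi(x)\geq r$. Let $r(x)\in(0,1]$ be the least positive value taken at $x$ by an affine root. By definition,
\[
\RP_x(\fF)=G(K)_{x,0}/G(K)_{x,0+},\qquad \RV_x=G(K)_{x,r(x)}/G(K)_{x,r(x)+}.
\]
We need only the roots and weights of these quotients (see \cite[3.5]{Tits}, \cite{MP1,MP2}). The group $\RP_x$ has a maximal torus with character group $X$. Its roots are the $\al\in\Phi$ with $\al(x)\in\bZ$, with the same coroots as in $G$. The space $\RV_x$ is the direct sum of one line of weight $\al$ for each $\al\in\Phi$ with $\al(x)\in r(x)+\bZ$ and, when $r(x)=1$, the zero weight space $\check X\otimes\fF$.

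\subsection{A complex representation associated to $x$}

Let $\CG$ be the \textit{simply connected} complex group with root system $\Phi$, with maximal torus $\CT$. Their Lie algebras are $\fg$ and $\ft=\check X\otimes\bC$. For $t\in\CG$ and $\zeta\in\bC^\times$, let $\fg(t,\zeta)$ be the $\zeta$-eigenspace of $\Ad(t)$. The connected centralizer $\CG^t$ of $t$ has Lie algebra $\fg(t,1)$ and acts on $\fg(t,\zeta)$. To $x\in\sA$ we attach
\[
t_x=\exp(2\pi ix)\in\CT,\qquad \zeta_x=e^{-2\pi i\,r(x)}.
\]
The cocharacter lattice of $\CT$ is $\bZ\check\Phi$, and elements of $\CT$ are conjugate in $\CG$ exactly when they are conjugate under $W$. Hence
\begin{equation}\label{eqn-conjugacy}
t_x\text{ and }t_y\text{ are conjugate in }\CG\iff y\in\Waff\cdot x.
\end{equation}

\begin{Lemma}\label{Lemma-transfer}
The $\RP_x$-module $\check\RV_x$ has a stable vector if and only if the $\CG^{t_x}$-module $\fg(t_x,\zeta_x)$ has one.
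\end{Lemma}

\textbf{Proof.}
The element $t_x$ acts trivially on $\ft$ and by $e^{2\pi i\al(x)}$ on the root space $\fg_\al$. So the reductive group $\CG^{t_x}$ has the same roots and coroots as $\RP_x$, and the weights of $\fg(t_x,\zeta_x)$ are the negatives of those of $\RV_x$. The two weight data agree, and Proposition \ref{Prop-weights} applies.
\qed

\section{Gradings and stability over $\bC$}\label{section-gradings}

Write $\fz(v)$ for the centralizer of $v$ in $\fg$. The vector $v$ is regular semisimple if $\fz(v)$ is a Cartan subalgebra, and its centralizer in $\CG$ is then a maximal torus. For $v\in\ft$ this means that no root vanishes on $v$, and we simply call $v$ regular.

If $v\in\fg(t,\zeta)$, then $\Ad(t)$ preserves $\fz(v)$. We call such a vector \textit{$t$-elliptic} if it is regular semisimple and $\fz(v)\cap\fg(t,1)=0$.

\begin{Lemma}\label{Lemma-elliptic}
Let $x\in\sA$. The space $\fg(t_x,\zeta_x)$ contains a $\CG^{t_x}$-stable vector if and only if it contains a $t_x$-elliptic vector. In that case $1/r(x)$ is an integer.
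\end{Lemma}

\textbf{Proof.}
Put $t=t_x$ and $\zeta=\zeta_x$. The compact real form of $\fg$ provides a conjugate-linear involution $a\mapsto a^*$ that fixes $\check X\otimes\bR$, exchanges $\fg_\al$ and $\fg_{-\al}$, and satisfies $[a,b]^*=[b^*,a^*]$. If $\kappa$ is the Killing form, then $(a,b)=\kappa(a,b^*)$ is a Hermitian inner product for which $\ad(a^*)$ is adjoint to $\ad(a)$. As $x$ is real, $*$ commutes with $\Ad(t)$.

Suppose $v\in\fg(t,\zeta)$ is stable. Its orbit is closed, so we may assume that $v$ has minimal length in its orbit. Since $v^*\in\fg(t,\zeta^{-1})$, the element $a=[v,v^*]=a^*$ lies in $\fg(t,1)$, and minimality gives
\[
0=\frac{d}{ds}\Big|_{s=0}\|e^{s\ad(a)}v\|^2=2\operatorname{Re}\kappa([a,v],v^*)=2\|a\|^2\qquad(s\in\bR).
\]
Thus $\ad(v)$ is a normal operator, so $v$ is semisimple, and its connected centralizer $L$ in $\CG$ is reductive of maximal rank. Finiteness of the stabilizer gives $\fz(v)\cap\fg(t,1)=0$. By Steinberg's theorem (\cite[Theorem~7.5]{Steinberg}), a semisimple automorphism of a linear algebraic group preserves a Borel subgroup and a maximal torus in it. Applied to conjugation by $t$ on $L$, this shows that the sum of a positive system of coroots of $L$ lies in $\fz(v)\cap\fg(t,1)$, and so is zero. Hence $L$ is a torus, and $v$ is $t$-elliptic.

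Conversely, let $v$ be $t$-elliptic, and suppose that $v\in\fg_{\lam\geq0}$ for a nontrivial one-parameter subgroup $\lam$ of $\CG^t$. Let $\fn$ be the sum of the positive weight spaces of $\lam$ in $\fg$, and put $\fu=\bC\,d\lam(1)\oplus\fn$. The semisimple operator $\ad(v)$ maps $\fu$ into $\fn$, so its kernel $\fu\cap\fz(v)$ surjects onto the line $\fu/\fn$. The semisimple operator $\Ad(t)$ preserves $\fu$, $\fn$ and $\fz(v)$, and is trivial on $\fu/\fn$. It therefore fixes a nonzero vector of $\fz(v)$, a contradiction. So $v$ is stable, by the Hilbert--Mumford criterion.

Finally, let $v$ be $t$-elliptic, and let $m$ be the least integer with $m\,r(x)\geq1$, so that $\epsilon=m\,r(x)-1$ lies in $[0,r(x))$. The kernel of $\ad(v)^m$ is $\fz(v)$, so $\ad(v)^m$ embeds $\ft\subset\fg(t,1)$ in $\fg(t,\zeta^m)$. Hence $\zeta^m=e^{-2\pi i\epsilon}$ is an eigenvalue of $\Ad(t)$. If $\epsilon$ were positive, it would be the value of an affine root at $x$, contrary to the minimality of $r(x)$. So $r(x)=1/m$.
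\qed

\medskip
The next lemma explains the appearance of $\check\rho$.

\begin{Lemma}\label{Lemma-slice}
Let $t\in\CG$, and let $\zeta=e^{-2\pi i/m}$ for an integer $m\geq1$. If $\fg(t,\zeta)$ contains a $t$-elliptic vector $v$, then $t$ is conjugate in $\CG$ to $t'=\exp(2\pi i\check\rho/m)$.
\end{Lemma}

\textbf{Proof.}
Let $(e,2\check\rho,f)$ be a principal $\mathfrak{sl}_2$-triple. By Kostant's theorem (\cite[Theorem~8]{Kostant}), the slice $\Sigma=f+\fz(e)$ meets each regular adjoint orbit in exactly one point. Conjugating the pair $(t,v)$, we may assume $v\in\Sigma$.

We have $\Ad(t')f=\zeta f$ and $\Ad(t')e=\zeta^{-1}e$, so $\zeta^{-1}\Ad(t')$ preserves $\Sigma$. Thus
\[
\Ad(t't^{-1})v=\zeta^{-1}\Ad(t')v
\]
lies both in $\Sigma$ and in the orbit of $v$, and so equals $v$. Hence $t't^{-1}$ belongs to the centralizer $S$ of $v$, a maximal torus normalized by $t$. The endomorphism $s\mapsto sts^{-1}t^{-1}$ of $S$ is surjective, because its differential $1-\Ad(t)$ is invertible on $\fz(v)$. Writing $t't^{-1}=sts^{-1}t^{-1}$, we get $t'=sts^{-1}$.
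\qed

\subsection{Regular elements}

It remains to express $\bZ$-regularity in terms of eigenvectors.

\begin{Lemma}\label{Lemma-regular}
Let $\zeta\in\bC$ be a primitive $m$th root of unity. An element $w\in W$ is $\bZ$-regular of order $m$ if and only if $wv=\zeta v$ for some regular $v\in\ft$.
\end{Lemma}

\textbf{Proof.}
Suppose such a $v$ exists. Then $w^m$ fixes a regular vector, so $w^m=1$. If $w^j$ fixes a root $\al$, then $\al(v)=\al(w^jv)=\zeta^j\al(v)$, so $m$ divides $j$. Hence $w$ is $\bZ$-regular of order $m$.

Conversely, let $w$ be $\bZ$-regular of order $m$, and suppose that its $\zeta$-eigenspace $\ft_\zeta$ has no regular vector. Then $\ft_\zeta$ lies in a root hyperplane, so the roots vanishing on $\ft_\zeta$ form a nonempty $w$-invariant root subsystem. Within it choose a minimal nonempty $w$-invariant subsystem $R$. We identify $X\otimes\bQ$ with its dual by a $W$-invariant inner product, and let $E$ be the $\bQ$-span of $R$. By minimality, $w$ permutes the irreducible components $R_1,\dots,R_d$ of $R$ cyclically. Their spans $E_1,\dots,E_d$ are mutually orthogonal.

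We claim that $E^\tau=0$ for every $\tau\neq1$ in $\langle w^d\rangle$. Otherwise, the roots of $R$ orthogonal to $E^\tau$ form a proper $w$-invariant subsystem, which must be empty. So $\tau$ fixes a vector orthogonal to no root of $R$. Then $\tau$ preserves a positive system of $R_1$ and fixes its highest root, contradicting $\bZ$-regularity.

By the claim, every eigenvalue of $w^d$ on $E_1\otimes\bC$ has order exactly $m/d$. Since the characteristic polynomial is rational, all roots of unity of this order occur. Choose $u\neq0$ in $E_1\otimes\bC$ with $w^du=\zeta^du$. Then $\sum_{j=0}^{d-1}\zeta^{-j}w^ju$ is a nonzero vector of $E\otimes\bC$ lying in $\ft_\zeta$, so all roots of $R$ vanish on it. This is impossible, as $R$ spans $E$ and the form is nondegenerate on $E\otimes\bC$.
\qed

\begin{Rem}\label{Rem-sources}
For automorphisms of finite order, stable vectors are characterized in \cite[Section~5.3]{RLYG}. The use of shortest vectors in Lemma \ref{Lemma-elliptic} is the method of Kempf and Ness (\cite{KN}). In the adjoint group, Lemma \ref{Lemma-slice} goes back to \cite[Theorem~4.2]{Panyushev} and \cite[Section~5.1]{RLYG}. See also \cite[Section~4]{AHN}, as well as \cite[Section~3.1]{Reeder}, where ellipticity is used to pass to the simply connected group. The last step of our proof of that lemma is the one in \cite[Theorem~2.2]{Panyushev}, and the twisted scaling symmetry of $\Sigma$ is a standard tool (compare \cite[Section~3]{Panyushev} and \cite{OY}). The statement of Lemma \ref{Lemma-regular} comes from \cite[Section~3]{RLYG}, and the argument for its easy direction is due to Kostant and Springer (\cite[Proposition~4.10]{Springer}).
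\end{Rem}

\subsection{Points with stable vectors}

\begin{Thm}[Fintzen--Romano]\label{main-thm}
For any point $x\in\sA$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some vector in $\check\RV_x$ is stable for $\RP_x$.
\item[(b)] There is an elliptic $\bZ$-regular element of $W$, of order $m$ say, such that $x$ lies in the $\Waff$-orbit of $x_0+\frac1m\check\rho$.
\end{enumerate}
\end{Thm}

\textbf{Proof.}
Assume (a). By Lemmas \ref{Lemma-transfer} and \ref{Lemma-elliptic}, we have $\zeta_x=e^{-2\pi i/m}$ for an integer $m\geq1$, and $\fg(t_x,\zeta_x)$ contains a $t_x$-elliptic vector $v$. Lemma \ref{Lemma-slice} and (\ref{eqn-conjugacy}) place $x$ in the $\Waff$-orbit of $x_0+\frac1m\check\rho$. Now conjugate $(t_x,v)$ to a pair $(n,v')$ with $\fz(v')=\ft$. Then $n$ normalizes $\ft$, and its image $w\in W$ is elliptic and satisfies $wv'=\zeta_xv'$. By Lemma \ref{Lemma-regular}, $w$ is $\bZ$-regular of order $m$.

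Assume (b), and let $w$ be elliptic and $\bZ$-regular of order $m$. At $x_0+\frac1m\check\rho$ all affine roots take values in $\frac1m\bZ$, and the simple roots take the value $\frac1m$. Since $\Waff$ permutes the affine roots, $r(x)=\frac1m$ and $\zeta_x=e^{-2\pi i/m}$. Lemma \ref{Lemma-regular} gives a regular $v\in\ft$ with $wv=\zeta_xv$. If $n\in\CG$ represents $w$, then $v$ is an $n$-elliptic vector of $\fg(n,\zeta_x)$. By Lemma \ref{Lemma-slice} and (\ref{eqn-conjugacy}), $n$ is conjugate to $t_x$, so $\fg(t_x,\zeta_x)$ contains a $t_x$-elliptic vector. Lemmas \ref{Lemma-elliptic} and \ref{Lemma-transfer} now give (a).
\qed

\end{document}
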